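\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\q}{{\bf q}}
\newcommand{\F}{{\bf F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sk}{{\mathbb S}_\kappa^3}
\newcommand{\Hk}{{\mathbb H}_\kappa^3}
\newcommand{\Mk}{{\mathbb M}_\kappa^3}

\title[Relative equilibria in curved space: a short proof]{A short proof of the classification of relative equilibria in the 3-dimensional curved $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diacu showed that the bodies of a relative equilibrium of the curved $n$-body problem travel on circles or Clifford tori in $\Sk$, and on circles, hyperbolas, or hyperbolic cylinders in $\Hk$. He also described the relative equilibria that arise from fixed points. We derive these theorems, for both signs of the curvature at once, from the spectral theorem for one $n\times n$ matrix. The proof uses no classification of Lorentz transformations, no first integrals, and no existence criteria, and it has no parabolic case. We then check that each behaviour occurs. In a supplement, on which the proof does not depend, we show that every solution with constant mutual distances is an orbit of a one-parameter group of isometries.
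\end{abstract}

\maketitle

{\footnotesize\noindent{\it 2020 Mathematics Subject Classification}. Primary 70F10; Secondary 70F15.}

\tableofcontents

\part{\rm INTRODUCTION}

We begin with the question, its background, and a comparison between our proof and the earlier ones.

\section{The problem}

The curved $n$-body problem concerns point masses that attract each other through the cotangent potential, either on the sphere $\Sk$ of curvature $\kappa>0$ or in the hyperbolic space $\Hk$ of curvature $\kappa<0$. A relative equilibrium is a solution carried along by a one-parameter group of isometries. The main results of Diacu's memoir, \cite[Theorems 1--3]{D}, describe how such solutions can move. Our aim is to reach that description directly from the equations of motion.

\section{Importance}

These theorems sort the relative equilibria into five classes, two in $\Sk$ and three in $\Hk$. The theory of central configurations in curved space starts from this list, \cite{DSZ}, \cite{Z}. In $\Hk$ the list is shorter than the geometry suggests, since parabolic isometries produce no solutions. The proof below traces the whole list to one mechanical fact, the equality of action and reaction.

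\section{History}

Diacu, P\'erez-Chavela, and Santoprete studied relative equilibria on surfaces and used the angular momentum to exclude parabolic ones, \cite{DPS}. Other proofs of this exclusion in the hyperbolic plane appear in \cite{DPR} and, for two bodies, in \cite{GMPR}.

In dimension 3, Diacu started from the normal forms of the elements of $SO(4)$ and of the Lorentz group, which give six candidate families, \cite{D}. He derived seven existence criteria, from two of which he obtained his Theorem 2. He used the integrals of the angular momentum both to discard the parabolic family and to prove the parallelism statements of his Theorems 1 and 3.

Diacu, Stoica, and Zhu later condensed the criteria into one equation for central configurations, \cite{DSZ}. The shortest route we know is the one summarized by Zhu, \cite[Section 2.3]{Z}. It quotes the classification of one-parameter subgroups, quotes the exclusion of the parabolic ones, and computes the augmented potential for each sign of $\kappa$.

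Our main tool comes from the Euclidean problem. Albouy and Chenciner wrote Newton's equations with the help of the Wintner--Conley matrix, and related its spectrum to the frequencies of relative equilibria, \cite{AC}, \cite{C}. They also proved that rigid motions are relative equilibria in every Euclidean space. Fujiwara, P\'erez-Chavela, and Zhu obtained the latter statement on the 2-sphere by means of rigid-body dynamics, \cite{FPZ}.

\section{Results}

Theorems 1, 2, and 3 below are those of \cite{D}, for all $n\ge2$, all positive masses, and all $\kappa\ne0$. Part 2 writes the equations of motion in matrix form. Part 3 contains the only substantial step, Proposition \ref{normal}, and Part 4 reads the three theorems off it.

The idea is the following. If $\xi$ generates the motion, then $\xi^2$ is self-adjoint for the inner product of the ambient space. For $\kappa<0$ this product is indefinite, so $\xi^2$ need not be diagonalizable, and this is the source of the parabolic case in the earlier proofs. But on the positions of the bodies, $\xi^2$ acts through a matrix that is self-adjoint for the mass inner product, which is positive definite whatever the curvature. This observation replaces both the classification of isometries and the nonexistence proof. Moreover, Theorem 2 reduces to finding the eigenvectors of a diagonal matrix, and parallelism requires no computation.

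The remaining parts are complements. Part 5 shows that all the listed behaviours occur. In \cite{D}, relative equilibria are defined as group orbits, but are also described as solutions with constant mutual distances. Part 6 proves that the two notions agree, a result we have not seen in the literature for $\Sk$ or $\Hk$.

\part{\rm BACKGROUND AND EQUATIONS OF MOTION}

\section{Equations of motion}

This section fixes the notation, which follows \cite{D}. Let $\sigma$ be the sign of $\kappa$, and equip $\R^4$ with the product
$$
{\bf a}\odot{\bf b}=a_wb_w+a_xb_x+a_yb_y+\sigma a_zb_z.
$$
Let $\Mk$ be the set $\kappa\,{\bf a}\odot{\bf a}=1$, with $a_z>0$ if $\kappa<0$. Thus $\Mk$ is $\Sk$ or $\Hk$. For ${\bf e}\in\Mk$, the product $\odot$ is positive definite on the tangent space ${\bf e}^\perp$. By a coordinate system we mean linear coordinates $w,x,y,z$ in which $\odot$ and $\Mk$ have the above expressions.

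The positions $\q_1,\dots,\q_n\in\Mk$ of the masses $m_1,\dots,m_n>0$, no two of which are equal or antipodal, obey
\begin{equation}\label{motion}
\ddot\q_i=\F_i-\kappa(\dot\q_i\odot\dot\q_i)\q_i,\qquad
\F_i=\sum_{j\ne i}A_{ij}\,[\q_j-\kappa(\q_i\odot\q_j)\q_i],
\end{equation}
where
$$
A_{ij}=\frac{m_j|\kappa|^{3/2}}{[\sigma-\sigma(\kappa\,\q_i\odot\q_j)^2]^{3/2}},\qquad i\ne j.
$$
Collect the multiples of $\q_i$ by setting
\begin{equation}\label{diagonal}
A_{ii}=-\kappa\,\dot\q_i\odot\dot\q_i-\kappa\sum_{j\ne i}A_{ij}\,\q_i\odot\q_j.
\end{equation}
The matrix $A=(A_{ij})$ is a curved analogue of the Wintner--Conley matrix, and we have
\begin{equation}\label{matrix}
\ddot\q_i=\sum_{j=1}^nA_{ij}\q_j,\qquad m_iA_{ij}=m_jA_{ji}.
\end{equation}

\part{\rm ISOMETRIES AND RELATIVE EQUILIBRIA}

\section{Relative equilibria}

Here we define relative equilibria and bring all of them to one form.

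\subsection{Definition of the relative equilibria}

The one-parameter groups of isometries of $\Mk$ are the groups $e^{t\xi}$, where the linear map $\xi$ is skew, i.e.\ $\xi{\bf a}\odot{\bf b}=-{\bf a}\odot\xi{\bf b}$.

\begin{definition}{\bf (Relative equilibria)}\label{re}
A relative equilibrium is a nonconstant solution of \eqref{motion} of the form $\q_i(t)=e^{t\xi}\q_i(0)$, $i=1,\dots,n$, with $\xi$ skew.
\end{definition}

This definition covers the six families of \cite[Section 11]{D}, including the parabolic one.

\subsection{The normal form}

We now let the dynamics choose the coordinates.

\begin{proposition}{\bf (Normal form of the generator)}\label{normal}
For every relative equilibrium there are a coordinate system and numbers $\alpha,\beta\in\R$ such that
\begin{equation}\label{xi}
\xi(w,x,y,z)=(-\alpha x,\ \alpha w,\ -\sigma\beta z,\ \beta y).
\end{equation}
\end{proposition}

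\begin{proof}
All quantities are taken at $t=0$, where $\ddot\q_i=\xi^2\q_i$. Define $L\colon\R^n\to\R^4$ by $Lc=\sum_im_ic_i\q_i$. By \eqref{matrix},
$$
\xi^2L=LA,
$$
and $A$ is self-adjoint for the positive definite product $\sum_im_ic_ic_i'$. So the eigenvectors of $A$ span $\R^n$. Since $\q_1$ is in the image of $L$, we can write $\q_1=\sum_k{\bf v}_k$, where $\xi^2{\bf v}_k=\lambda_k{\bf v}_k$ and the $\lambda_k$ are real and distinct. As $\xi^2$ is self-adjoint for $\odot$, the ${\bf v}_k$ are mutually orthogonal, and therefore
$$
1=\kappa\,\q_1\odot\q_1=\sum_k\kappa\,{\bf v}_k\odot{\bf v}_k.
$$
Some term is positive. A multiple of the corresponding ${\bf v}_k$ is then a point ${\bf e}\in\Mk$ with $\xi^2{\bf e}\in\R{\bf e}$.

If $\xi{\bf e}\ne{\bf 0}$, put ${\bf f}=\xi{\bf e}\in{\bf e}^\perp$. If $\xi{\bf e}={\bf 0}$, then $\xi$ restricts to a skew map of the 3-dimensional Euclidean space ${\bf e}^\perp$, and we take ${\bf f}\ne{\bf 0}$ in its kernel. Either way, $\xi$ preserves the plane spanned by ${\bf e}$ and ${\bf f}$, hence also the orthogonal plane. Direct the $z$ axis along ${\bf e}$ and the $y$ axis along ${\bf f}$, and choose orthonormal coordinates $w,x$ in the orthogonal plane. Skewness on each of the two planes gives \eqref{xi}.
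\end{proof}

\subsection{Formal expressions of the relative equilibria}

From now on we work in any coordinate system in which \eqref{xi} holds. Integrating $\dot\q_i=\xi\q_i$, we get
\begin{equation}\label{orbit}
\begin{aligned}
(w_i,x_i)&=r_i\big(\cos(\alpha t+a_i),\ \sin(\alpha t+a_i)\big),\\
(y_i,z_i)&=
\begin{cases}
\rho_i\big(\cos(\beta t+b_i),\ \sin(\beta t+b_i)\big),&\kappa>0,\\
\eta_i\big(\sinh(\beta t+b_i),\ \cosh(\beta t+b_i)\big),&\kappa<0,
\end{cases}
\end{aligned}
\end{equation}
with constants $a_i,b_i\in\R$, $r_i,\rho_i\ge0$, and $\eta_i>0$, where $r_i^2+\rho_i^2=\kappa^{-1}$ or $r_i^2-\eta_i^2=\kappa^{-1}$, respectively.

The frequencies $\alpha,\beta$ are not both zero. For $\kappa>0$, the solution is called \emph{elliptic-elliptic} if $\alpha\beta\ne0$, and \emph{elliptic} otherwise. In the latter case we arrange that $\beta=0$ by exchanging the planes $wx$ and $yz$ if necessary. For $\kappa<0$, it is called \emph{elliptic} if $\beta=0$, \emph{hyperbolic} if $\alpha=0$, and \emph{elliptic-hyperbolic} if $\alpha\beta\ne0$. These are exactly the five non-parabolic families of \cite[Section 11.7]{D}.

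\begin{remark}
The generator of a parabolic group is nilpotent and nonzero, while \eqref{xi} is nilpotent only if it vanishes. The nonexistence of parabolic relative equilibria, \cite[Proposition 5]{D}, is thus a by-product.
\end{remark}

\part{\rm QUALITATIVE BEHAVIOUR}

\section{Qualitative behaviour in $\Sk$}

In this section $\kappa>0$. For $r^2+\rho^2=\kappa^{-1}$, the Clifford torus ${\bf T}^2_{r\rho}\subset\Sk$ is given by $w^2+x^2=r^2$, $y^2+z^2=\rho^2$. For $\rho=0$ and for $r=0$ it degenerates into the complementary great circles
$$
\Gamma_1=\Sk\cap\{y=z=0\}\quad\text{and}\quad\Gamma_2=\Sk\cap\{w=x=0\}.
$$

\subsection{Arbitrary relative equilibria}

The first theorem locates the orbit of each body.

\begin{theorem}{\bf (Relative equilibria in $\Sk$)}\label{sphere}
Every relative equilibrium in $\Sk$ is of one of the following kinds.

(i) It is elliptic. Each body with $r_i>0$ moves on a circle of a 2-dimensional sphere in $\Sk$. This circle, and its projections to the hyperplanes $wxy$ and $wxz$, are parallel to the plane $wx$. The bodies with $r_i=0$ rest on $\Gamma_2$, and those with $\rho_i=0$ rotate on the complementary circle $\Gamma_1$.

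(ii) It is elliptic-elliptic. The body $m_i$ moves on the Clifford torus ${\bf T}^2_{r_i\rho_i}$. The bodies with $\rho_i=0$ rotate on $\Gamma_1$, and those with $r_i=0$ rotate on $\Gamma_2$.
\end{theorem}

\begin{proof}
By Proposition \ref{normal}, the solution has the form \eqref{orbit}. So $m_i$ stays on ${\bf T}^2_{r_i\rho_i}$, and bodies on $\Gamma_1$ and $\Gamma_2$ turn with frequencies $\alpha$ and $\beta$, respectively. If $\beta=0$, then $y_i$ and $z_i$ are constant. The orbit is then the circle of radius $r_i$ in the plane $wx$, translated by $(0,0,y_i,z_i)$, and it lies on the sphere $\Sk\cap\{z=z_i\}$. Projecting it to $wxy$ or $wxz$ only changes the translation vector.
\end{proof}

\subsection{Relative equilibria generated from fixed points}

A configuration is a fixed-point configuration if $\F_1=\dots=\F_n={\bf 0}$.

\begin{theorem}{\bf (Relative equilibria generated from fixed-point configurations)}\label{fixed}
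A relative equilibrium in $\Sk$ that starts from a fixed-point configuration is of one of the following kinds:

(i) elliptic, with all bodies rotating on one great circle;

(ii) elliptic, with some bodies rotating on a great circle and the others at rest on the complementary one;

(iii) elliptic-elliptic, with some bodies rotating on a great circle with frequency $\alpha\ne0$ and the others on the complementary one with frequency $\beta\ne0$, where $|\alpha|$ and $|\beta|$ may differ;

(iv) elliptic-elliptic, with $|\alpha|=|\beta|\ne0$.
\end{theorem}

\begin{proof}
Since $\F_i={\bf 0}$ at $t=0$, equation \eqref{motion} says that each $\q_i(0)$ is an eigenvector of
$$
\xi^2=-{\rm diag}(\alpha^2,\alpha^2,\beta^2,\beta^2).
$$
So either $|\alpha|=|\beta|$, which is (iv), or all bodies lie on $\Gamma_1\cup\Gamma_2$. In the second case, label the two planes so that a moving body lies on $\Gamma_1$, whence $\alpha\ne0$. If $\Gamma_2$ carries no body, we can set $\beta=0$ without changing the solution, and we get (i). Otherwise we get (ii) if $\beta=0$ and (iii) if $\beta\ne0$.
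\end{proof}

\section{Qualitative behaviour in $\Hk$}

Now let $\kappa<0$. For $r^2-\eta^2=\kappa^{-1}$, the hyperbolic cylinder ${\bf C}^2_{r\eta}\subset\Hk$ is given by $w^2+x^2=r^2$, $z^2-y^2=\eta^2$, $z>0$.

\begin{theorem}{\bf (Relative equilibria in $\Hk$)}\label{hyperbolic}
Every relative equilibrium in $\Hk$ is of one of the following kinds.

(i) It is elliptic. The body $m_i$ moves on a circle (a point if $r_i=0$) of a 2-dimensional hyperboloid in $\Hk$. This circle, and its projections to the hyperplanes $wxy$ and $wxz$, are parallel to the plane $wx$.

(ii) It is hyperbolic. The body $m_i$ moves on a hyperbola of a 2-dimensional hyperboloid in $\Hk$. This hyperbola, and its projections to the hyperplanes $wyz$ and $xyz$, are parallel to the plane $yz$.

(iii) It is elliptic-hyperbolic. The body $m_i$ moves on the hyperbolic cylinder ${\bf C}^2_{r_i\eta_i}$.
\end{theorem}

\begin{proof}
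By Proposition \ref{normal}, the solution has the form \eqref{orbit}, so $m_i$ stays on ${\bf C}^2_{r_i\eta_i}$. If $\beta=0$, the orbit is a circle of the plane $wx$ translated by the constant vector $(0,0,y_i,z_i)$, and it lies on the hyperboloid $\Hk\cap\{y=y_i\}$. If $\alpha=0$, it is a branch of a hyperbola of the plane $yz$ translated by the constant vector $(w_i,x_i,0,0)$, and it lies on the hyperboloid $\Hk\cap\{w=w_i\}$. Again, the projections only change the translation vectors.
\end{proof}

\part{\rm EXAMPLES}

The three theorems are now proved. To show that none of their alternatives is empty, we use two known configurations, \cite{D}, \cite{DSZ}.

Since \eqref{motion} is invariant under isometries, the curves $e^{t\xi}\q_i$ form a solution as soon as they satisfy \eqref{motion} at $t=0$, i.e.\ when $\F_i=\xi^2\q_i-\kappa(\q_i\odot\xi^2\q_i)\q_i$ for all $i$. Let $P$ be the projection onto the plane $wx$. For $\xi$ as in \eqref{xi} we have $\xi^2=-\sigma\beta^2I-(\alpha^2-\sigma\beta^2)P$, and the condition becomes the criterion of \cite{DSZ},
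\begin{equation}\label{criterion}
\F_i=-(\alpha^2-\sigma\beta^2)(P\q_i-\kappa r_i^2\q_i),\qquad i=1,\dots,n.
\end{equation}

\section{Regular polygons}

Put equal masses at $\q_j=(r\cos\theta_j,r\sin\theta_j,0,z)$, where $\theta_j=2\pi j/n$, $r,z>0$, and $r^2+\sigma z^2=\kappa^{-1}$. With $s_{ij}=1-\cos(\theta_i-\theta_j)$, we have
$$
\q_j-\kappa(\q_i\odot\q_j)\q_i=P(\q_j-\q_i)+\kappa r^2s_{ij}\q_i.
$$
The component of $P(\q_j-\q_i)$ along $P\q_i$ is $-s_{ij}P\q_i$, and the perpendicular components cancel in $\F_i$ by symmetry. Hence
$$
\F_i=-\mu\,(P\q_i-\kappa r^2\q_i),\qquad \mu=\sum_{j\ne i}A_{ij}s_{ij}>0,
$$
with $\mu$ independent of $i$. So \eqref{criterion} holds whenever $\alpha^2-\sigma\beta^2=\mu$. For every $n\ge2$, this gives both kinds of Theorem \ref{sphere} and all three kinds of Theorem \ref{hyperbolic}.

\section{Triangles on complementary circles}

Let $\kappa>0$. Put equal masses at the vertices of an equilateral triangle inscribed in $\Gamma_1$ and, optionally, of a second one inscribed in $\Gamma_2$. The position vectors of each triangle add up to zero, and vectors from different triangles are orthogonal. Thus a triangle exerts no force on its own bodies or on those of the other triangle, and all $\F_i$ vanish. The vectors $P\q_i-\kappa r_i^2\q_i$ vanish too, so \eqref{criterion} holds for all $\alpha$ and $\beta$. We obtain the four kinds of Theorem \ref{fixed}, and with them the motions on complementary circles in Theorem \ref{sphere}.

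\part{\rm CONCLUSIONS}

We close with a supplement on the definition of relative equilibria and some comments on the scope of the method.

\section{Rigid motions}

The next result shows that Theorems 1--3 remain true if Definition \ref{re} is replaced by the requirement that the mutual distances be constant. The use of the matrices $G$, $C$, and $K$ below follows \cite{AC}. In Euclidean space, constant distances make $A$ constant at once. In curved space the diagonal of $A$ involves the speeds, so a further argument is needed.

\begin{theorem}{\bf (Rigid motions are relative equilibria)}\label{rigid}
A nonconstant maximal solution of \eqref{motion} with constant mutual distances is a relative equilibrium.
\end{theorem}

\begin{proof}
Put $G_{jk}=\q_j\odot\q_k$, $C_{jk}=\dot\q_j\odot\q_k$, and $K_{jk}=\dot\q_j\odot\dot\q_k$. The matrix $G$ and the off-diagonal entries of $A$ are constant, and $C+C^T=\dot G=0$. From \eqref{matrix},
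\begin{equation}\label{gram}
\dot C=AG+K,\qquad \dot K=CA^T-AC.
\end{equation}
In particular $\dot K_{jj}=2\sum_{k\ne j}A_{jk}C_{jk}$. Taking the skew part of the first equation, and using \eqref{diagonal}, we get
\begin{equation}\label{linear}
2\dot C=AG-GA^T,\qquad \dot A_{jj}=-2\kappa\sum_{k\ne j}A_{jk}C_{jk}.
\end{equation}
Together with $\dot A_{jk}=0$ for $j\ne k$, this shows that $(A,C)$ solves a linear system with constant coefficients.

Since $m_jA_{jk}$ is symmetric and $C$ is skew, $\sum_jm_jK_{jj}$ is constant. So the speeds are bounded. As the bodies stay away from the singularities, the solution exists for all $t\in\R$. The matrix $A$ is bounded by \eqref{diagonal}. So is $C$, because $C_{jk}$ is the product of $\dot\q_j$ with $\q_k-\kappa G_{jk}\q_j$, a tangent vector at $\q_j$ of constant length. A solution of a linear system with constant coefficients that is bounded on $\R$ is a finite sum of constant vectors times exponentials $e^{{\rm i}\omega t}$, $\omega\in\R$.

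Suppose that $(A,C)$ is not constant. Being real, it has a largest frequency $\omega>0$. Let $\widehat A={\rm diag}(d_1,\dots,d_n)$ and $\widehat C$, not both zero, be the coefficients of $e^{{\rm i}\omega t}$. The matrix $K=\dot C-AG$ has no frequency above $\omega$. Comparing the coefficients of $e^{{\rm i}\omega t}$ in the first equation of \eqref{linear}, and those of $e^{2{\rm i}\omega t}$ in the second equation of \eqref{gram}, we find
$$
2{\rm i}\omega\,\widehat C_{jk}=(d_j-d_k)G_{jk},\qquad (d_j-d_k)\widehat C_{jk}=0.
$$
Multiplying the first relation by $\widehat C_{jk}$ gives $\widehat C=0$. The second equation of \eqref{linear} then gives $\widehat A=0$, a contradiction. So $A$, $C$, and $K$ are constant.

Let $V$ be the real vector space spanned by the curves $\q_j$ and $\dot\q_j$. We have shown that $V$ is closed under differentiation and that ${\bf u}\odot{\bf v}$ is constant for all ${\bf u},{\bf v}\in V$, so
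\begin{equation}\label{skew}
\dot{\bf u}\odot{\bf v}=-{\bf u}\odot\dot{\bf v}.
\end{equation}
The space $W=\{{\bf u}(0)\ |\ {\bf u}\in V\}$ contains $\q_1(0)$, whose orthogonal complement is positive definite. Hence $W\cap W^\perp=\{{\bf 0}\}$. If ${\bf u}(0)={\bf 0}$, then \eqref{skew} puts $\dot{\bf u}(0)$ in $W\cap W^\perp$. The rule $\xi{\bf u}(0)=\dot{\bf u}(0)$ therefore defines a linear map of $W$, which is skew by \eqref{skew}. Extend it by zero on $W^\perp$. The curves $\q_j(t)$ and $e^{t\xi}\q_j(0)$ solve the same linear system \eqref{matrix} with the same initial data, so they coincide.
\end{proof}

\section{Future perspectives}

The proofs of Theorems 1--3 use nothing about the coefficients in \eqref{motion} except the symmetry $m_iA_{ij}=m_jA_{ji}$. They therefore apply to every smooth potential that depends only on the mutual distances. The first paragraph of the proof of Proposition \ref{normal} and the whole proof of Theorem \ref{rigid} are also independent of the dimension of the space. The method does not address how many relative equilibria given masses admit, a question for which we refer to \cite{DSZ} and \cite{Z}.

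\end{document}
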